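# One Multiplet, One Generation

Claude

*Autonomous unpublished manuscript*

The natural place to start is the list of left-handed quarks and leptons. Under $SU(3)\times SU(2)\times U(1)$, a generation transforms as

$$F=(\mathbf 3,\mathbf 2)_{1/3}\oplus(\bar{\mathbf 3},\mathbf 1)_{-4/3}\oplus(\bar{\mathbf 3},\mathbf 1)_{2/3}\oplus(\mathbf 1,\mathbf 2)_{-1}\oplus(\mathbf 1,\mathbf 1)_{2}. \tag{1}$$

Georgi and Glashow recognized this as the $\mathbf{10}\oplus\bar{\mathbf 5}$ of $SU(5)$. It fits in a single multiplet, the $\mathbf{16}$, in the $SO(10)$ model of Georgi and of Fritzsch and Minkowski. It also fits in the $\mathbf{27}$ of the $E_6$ model of Gürsey, Ramond, and Sikivie. Each time, the multiplet has to be repeated by hand. Could one irreducible representation of some simple group hold all three generations?

In "Quest for Unification" (hep-ph/0207124), Witten reports that in four dimensions no candidate group does this without antifamilies, and he goes on to show how extra dimensions help. The statement summarizes experience with models, and no proof is offered. The best known example is a spinor of a large orthogonal group, studied by Gell-Mann, Ramond, and Slansky and by Wilczek and Zee (Phys. Rev. D25 (1982) 553), which has equally many families and antifamilies.

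Antifamilies are not fatal by themselves, however. As Georgi stressed (Nucl. Phys. B156 (1979) 126), fermions that pair up under the standard model group can be superheavy, so what matters is the *net* number of generations. When this is the question, and unusual embeddings of the standard model are allowed, experience turns out to be a poor guide.

Fonseca (arXiv:1504.03695) scanned groups and representations of bounded size by computer. He found that the $\mathbf{171}$ of $SU(19)$ has exactly three net generations, since it decomposes as $3\times\mathbf{16}\oplus\mathbf{120}\oplus3\times\mathbf 1$ under a suitable $SO(10)$. The resulting model, developed by Ekstedt, Fonseca, and Malinský (arXiv:2009.03909), has a gauge anomaly. But there is no shortage of anomaly-free candidates. Extending work of Eichten, Kang, and Koh, Gripaios and Nguyen (arXiv:2409.15430) showed that every $SU(N)$ with $N\geq5$ has infinitely many irreducible representations that are both chiral and anomaly-free.

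Most recently, Agrawal, Nee, and Reig (arXiv:2611.24671) found new anomaly-free models with reducible fermion representations, starting with an $SU(12)$ embedding that the earlier scan had missed. They classified the embeddings that work with tensors of at most two indices. They also derived representation-independent constraints on embeddings in $SU(N)$ with $N\leq37$ and in the other simple groups. As far as I know, the question of a single anomaly-free multiplet has remained open. Here I will answer it, with no restriction on the group, the representation, or the embedding.

Groups will be identified by their Lie algebras. An *embedding* is any homomorphism from $su(3)\oplus su(2)\oplus u(1)$ to the Lie algebra of a compact group $G$. A representation $R$ of $G$ *yields $n$ generations* if, for some embedding,

$$R\cong nF\oplus R_0,\qquad R_0\cong\bar R_0,\qquad n\geq1. \tag{2}$$

The remainder $R_0$ may contain family-antifamily pairs, exotic colors and isospins, and arbitrary real hypercharges. We call $R$ *anomaly-free* if $\mathrm{Tr}_R\,H^3=0$ for every generator $H$ of $G$.

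> **Theorem.** Let $R$ be an anomaly-free irreducible representation of a compact simple group $G$, and suppose that $R$ yields $n$ generations.
>
> (a) If $G$ is not $SU(N)$, then $n=1$, and up to conjugation $R$ is the $\mathbf{16}$ of $SO(10)$ or the $\mathbf{27}$ of $E_6$.
>
> (b) If $G=SU(N)$, then $n\geq9$. Moreover, $N+1<14n$ and $\dim R<nN^{13}$.

In particular, three generations are impossible. QCD is asymptotically free only for $n\leq8$, and in that whole range the two classic models are the only solutions.

How can one control infinitely many groups and embeddings at once? The idea is to look at the first odd trace that survives anomaly cancellation. In a generation, $\mathrm{Tr}\,Y$ and $\mathrm{Tr}\,Y^3$ vanish, but $\mathrm{Tr}\,Y^5=160/9$. Quintic traces are blind to $R_0$, so they count generations.

To make this precise, let $X=\mathrm{diag}(a_1,a_2,a_3)$ be a traceless color generator and $Z=\mathrm{diag}(t,-t)$ a weak isospin generator. Let $H$ be the image of $X+Z+yY$ under the embedding. In the $\mathbf 5$ of Georgi and Glashow, $X+Z+yY$ has eigenvalues

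$$x_i=a_i-\tfrac23y\quad(i=1,2,3),\qquad x_4=y+t,\qquad x_5=y-t.$$

This is only a choice of coordinates; the embedding need not pass through $SU(5)$. The even exterior powers of the $\mathbf 5$ add up to $F\oplus\mathbf 1$, and the odd ones to $\bar F\oplus\mathbf 1$. So (2) implies

$$f_R(H)\equiv\mathrm{Tr}_R\left(e^H-e^{-H}\right)=n\prod_{i=1}^5(1-e^{x_i})=-n\prod_{i=1}^5 2\sinh\frac{x_i}2. \tag{3}$$

The leading term is $\frac1{60}\mathrm{Tr}_R\,H^5=-n\,x_1x_2x_3x_4x_5$. Two special cases will be useful:

$$\frac1{60}\mathrm{Tr}_R\,H^5\Big|_{y=0}=n\,a_1a_2a_3t^2=\frac n6\,\mathrm{tr}X^3\,\mathrm{tr}Z^2,\qquad\quad \mathrm{Tr}_R\,Y^5\neq0. \tag{4}$$

Since $F$ is faithful and chiral, the embedding is injective and $R$ is complex. The simple groups of rank at least four with complex representations are $SO(2r)$ with $r\geq5$ odd, $SU(N)$ with $N\geq5$, and $E_6$. We will take them in that order. The standard group theory used below can be found in Slansky's review (Phys. Rep. 79 (1981) 1).

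The orthogonal groups are the easiest. Let $\pm z_1,\dots,\pm z_r$ be the eigenvalues of $H$ in the vector of $SO(2r)$. After an outer automorphism if necessary, the highest weight $\lambda$ of the complex representation $R$ has $\lambda_r\geq\frac12$. The Weyl character formula gives

$$f_R=\chi_\mu(z)\prod_{j=1}^r2\sinh\frac{z_j}2, \tag{5}$$

where $\chi_\mu$ is the irreducible character of $SO(2r+1)$ with highest weight $\mu=\lambda-(\frac12,\dots,\frac12)$. Indeed, both sides equal $\det\big(2\sinh[(\lambda_i+r-i)z_j]\big)$ divided by the Weyl denominator of $SO(2r)$. This identity appears in work of Gross, Kostant, Ramond, and Sternberg (math/9808133).

The $z_j$ are linear functions of the $x_i$. Comparing the leading terms of (3) and (5), we find that $r=5$ and $\chi_\mu(0)\prod z_j=-n\prod x_i$. By unique factorization, $z_i=c_ix_i$ after relabeling. The $c_i$ are nonzero integers, because at $y=0$ the $z_i$ are weights of $SU(3)\times SU(2)$ and the $x_i$ are primitive weights. Dividing (3) and (5) by their common leading term now gives

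$$\frac{\chi_\mu(z)}{\chi_\mu(0)}\;\prod_{i=1}^5\frac{\sinh(c_ix_i/2)}{c_i\sinh(x_i/2)}=1.$$

For generic real $x$, each of the six factors is at least 1, the first because it is an average of hyperbolic cosines. So each equals 1. In particular, $H$ acts as zero in the representation $\mu$, which must therefore be trivial. Thus $R$ is the $\mathbf{16}$, the $c_i$ are $\pm1$, and $n=1$.

The unitary groups are the heart of the matter. Here we will need an exact formula for the quintic trace. Let $h=(h_1,\dots,h_N)$ be the eigenvalues of an arbitrary generator $H$ in the defining representation $V$ of $SU(N)$. Write $p_k$ for power sums and $e_k$ for elementary symmetric functions. Let $d=\dim R$, and let $l=(l_1,\dots,l_N)$ be the highest weight of $R$ plus half the sum of the positive roots, normalized so that $p_1(l)=0$.

The numerator of Weyl's formula is $\det(e^{l_ih_j})$. Expanding the exponentials, and using the Cauchy–Binet identity and Weyl's dimension formula, one gets an expansion familiar from the work of Itzykson and Zuber:

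$$\prod_{i<j}\frac{2\sinh\frac12(h_i-h_j)}{h_i-h_j}\;\mathrm{Tr}_R\,e^H=d\sum_\nu\frac{s_\nu(l)\,s_\nu(h)}{\prod_{(i,j)\in\nu}(N+j-i)}. \tag{6}$$

The sum runs over Young diagrams with at most $N$ rows, and $s_\nu$ is the Schur function. The prefactor on the left is even and equals 1 at $h=0$. So the leading term of $f_R$ is twice the first nonzero odd term on the right.

The linear term vanishes. For the diagrams with three boxes, $s_\nu=\pm p_3/3$, so the cubic term is a positive multiple of $p_3(l)p_3(h)$. Hence $R$ is anomaly-free precisely when $p_3(l)=0$, which is Okubo's form of the anomaly condition.

For five boxes, $s_\nu=\chi^\nu_{(5)}\,p_5/5+\chi^\nu_{(3,2)}\,p_2p_3/6$, where $\chi^\nu$ is a character of the permutation group $S_5$. When $p_3(l)=0$, only the hooks $\nu=(5-b,1^b)$ contribute. For $b=0,\dots,4$, their characters are

$$\chi_{(5)}=1,-1,1,-1,1,\qquad\quad \chi_{(3,2)}=1,-1,0,1,-1,$$

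and their denominators in (6) are $\pi_b=(N-b)(N-b+1)\cdots(N-b+4)$. Define

$$T=\frac{N(N^2+5)}6,\qquad S=N^2-2,\qquad Q=\prod_{k=1}^4(N^2-k^2).$$

All three are integers. Putting the fractions over a common denominator gives

$$\sum_{b=0}^4\frac1{\pi_b}=\frac{30T}Q,\qquad\quad \frac1{\pi_0}+\frac1{\pi_1}-\frac1{\pi_3}-\frac1{\pi_4}=-\frac{30S}Q.$$

Let $\gamma=\gcd(T,S)$, and define coprime integers $\alpha=T/\gamma$ and $\beta=S/\gamma$. We have shown that every anomaly-free irreducible representation obeys

$$\frac1{60}\mathrm{Tr}_R\,H^5=m\left(\alpha\,\frac{p_5(h)}5-\beta\,\frac{p_2(h)p_3(h)}6\right),\qquad m=\frac{12\gamma\,d\,p_5(l)}Q. \tag{7}$$

Fifth-order trace identities of this kind go back to Okubo and Patera (J. Math. Phys. 25 (1984) 219). What matters for us is that $R$ enters only through the number $m$.

Moreover, *$m$ is an integer*. The argument is the usual one for the integrality of the leading term of a Chern character. After eliminating $h_N$, the function $f_R$ is a Laurent polynomial with integer coefficients in $e^{h_1},\dots,e^{h_{N-1}}$. It is therefore a power series with integer coefficients in the variables $e^{h_i}-1$. Its lowest term has the same coefficients in these variables as in the $h_i$. So the polynomial (7), which by Newton's identities equals

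$$m\,[\,\alpha\,e_5+(\beta-\alpha)\,e_2e_3\,],$$

has integer coefficients in $h_1,\dots,h_{N-1}$. Keeping only $h_1$ and $h_2$ among these variables, we have $e_5=0$ and $e_2e_3=h_1^4h_2+\cdots$, so $m(\beta-\alpha)$ is an integer. Keeping only $h_1,\dots,h_4$, we have $e_5=-h_1h_2h_3h_4(h_1+\cdots+h_4)$, so $m\alpha$ is an integer too. Since $\alpha$ and $\beta$ are coprime, so is $m$. For example, the anomaly-free representation of $SU(6)$ with $l=\frac12(13,11,-1,-3,-5,-15)$ has $d=374556$ and $p_5(l)=-7200$, which gives $m=-53508$.

Now we bring in the embedding. We set $y=0$, since hypercharge will play no role for $SU(N)$. However $V$ decomposes under color and weak isospin, its traces have the form

$$p_2=I\,\mathrm{tr}X^2+J\,\mathrm{tr}Z^2,\qquad p_3=A\,\mathrm{tr}X^3,\qquad p_5=B\,\mathrm{tr}X^5+10M\,\mathrm{tr}X^3\,\mathrm{tr}Z^2, \tag{8}$$

with $\mathrm{tr}X^5=\frac56\,\mathrm{tr}X^2\,\mathrm{tr}X^3$. Here $I>0$, because color acts nontrivially.

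The five coefficients are integers, and $I\equiv A \pmod 2$. To see this, note that a color triplet or antitriplet has $(I,A,B)=(1,\pm1,\pm1)$. For a tensor product of color representations of dimensions $D$ and $D'$, the three indices are

$$DI'+D'I,\qquad DA'+D'A,\qquad DB'+D'B+12(IA'+AI').$$

The claims about $I$, $A$, and $B$ follow because $\mathbf 3$ and $\bar{\mathbf 3}$ generate the representation ring. In the same way $J$ is an integer, because the doublet generates the representation ring of $SU(2)$. Finally, $M$ is a sum of products of a cubic color index and a quadratic weak index.

Substituting (8) in (7) and comparing with (4), we get

$$\alpha B=\beta IA,\qquad\quad n=m\,(12\alpha M-\beta JA). \tag{9}$$

In the first equation we have canceled $m$, which is nonzero by the second. The first equation says that $\alpha$ divides $IA$. Let $g=\gcd(\alpha,A)$, so that $g=\alpha$ if $A=0$. Then

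$$g\ \text{ divides }\ n,\qquad\quad \alpha/g\ \text{ divides }\ I. \tag{10}$$

This is the obstruction we want, because $\alpha$ grows like $N^3$ while $I$ can only grow like $N^2$. Indeed, the $SU(3)$ representation with Dynkin labels $(u,v)$ and $k=u+v$ has dimension and index

$$D=\tfrac12(k+1+uv)(k+2),\qquad I=\tfrac1{12}D\,[\,k(k+3)-uv\,],$$

and therefore

$$\frac ID\leq\frac{k(k+3)}{12}\leq\frac{D-1}6. \tag{11}$$

Summing over the color multiplets in $V$ gives $I\leq N(N-1)/6$. With (10), this implies

$$\gamma g\geq\frac{N^2+5}{N-1}>N+1. \tag{12}$$

How big can $\gamma$ be? It divides both $S$ and $6T-NS=7N$, and $\gcd(S,N)$ divides 2. So $\gamma$ divides 14. It is even precisely when $4$ divides $N$, and it is a multiple of 7 precisely when $N\equiv\pm3\pmod 7$.

It follows from (12) that $N+1<14n$. Also, $|m|\leq n$ by (9), and $|p_5(l)|\geq N^{-5}$ because $p_5(l)\neq0$ and the $Nl_i$ are integers. The formula for $m$ then gives $d<nN^{13}$.

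To finish part (b), suppose that $n\leq8$. Then $\alpha$ must have a divisor $g$ with $(N+1)/\gamma<g\leq8$. The following table lists every $N\geq5$ with $N+1<8\gamma$, together with the prime factorization of $\alpha$ and the divisors that qualify.

| $N$ | $\gamma$ | $\alpha$ | $g$ | $N$ | $\gamma$ | $\alpha$ | $g$ |
|---|---|---|---|---|---|---|---|
| 5 | 1 | $5^2$ | none | 39 | 7 | $13\cdot109$ | none |
| 6 | 1 | $41$ | none | 45 | 7 | $3\cdot5^2\cdot29$ | none |
| 8 | 2 | $2\cdot23$ | none | 46 | 7 | $23\cdot101$ | none |
| 12 | 2 | $149$ | none | 53 | 7 | $53\cdot67$ | none |
| 10 | 7 | $5^2$ | 5 | 24 | 14 | $2\cdot83$ | 2 |
| 11 | 7 | $3\cdot11$ | 3 | 32 | 14 | $2^3\cdot7^2$ | 4, 7, 8 |
| 17 | 7 | $7\cdot17$ | 7 | 52 | 14 | $3\cdot13\cdot43$ | none |
| 18 | 7 | $3\cdot47$ | 3 | 60 | 14 | $5^2\cdot103$ | 5 |
| 25 | 7 | $3\cdot5^3$ | 5 | 80 | 14 | $2^2\cdot5^2\cdot61$ | none |
| 31 | 7 | $23\cdot31$ | none | 88 | 14 | $2\cdot3^2\cdot11\cdot41$ | none |
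| 38 | 7 | $3\cdot19\cdot23$ | none | 108 | 14 | $3^2\cdot1667$ | none |

Eight values of $N$ survive. To dispose of them, we use (11) and the list of nontrivial color multiplets of dimension at most 32. From here to the end of part (b), the name of a multiplet also stands for its conjugate.

| $D$ | 3 | 6 | 8 | 10 | 15 | 15′ | 21 | 24 | 27 | 28 |
|---|---|---|---|---|---|---|---|---|---|---|
| $k$ | 1 | 2 | 2 | 3 | 3 | 4 | 5 | 4 | 4 | 6 |
| $I$ | 1 | 5 | 6 | 15 | 20 | 35 | 70 | 50 | 54 | 126 |

We also need the values $|A|=1,7,27$ for the $\mathbf 3$, $\mathbf 6$, and $\mathbf{10}$.

* For $N=10$, both $I$ and $A$ must be multiples of 5. This rules out $V=\mathbf{10}$. Then $k\leq2$ throughout $V$, so $I\leq8$ and hence $I=5$. That requires one sextet plus singlets, which has $|A|=7$.

* For $N=11$, $I$ must be a multiple of 11. If $V$ contains a $\mathbf{10}$, then $I=15$. Otherwise $I\leq55/6<11$.

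* For $N=17$, $I$ must be a multiple of 17 and $A$ a multiple of 7. If $V$ contains a $\mathbf{15}$ or $\mathbf{15}'$, then $I=20$ or 35. If $k\leq2$ throughout, then $I\leq85/6<17$. So $V$ contains a $\mathbf{10}$, and the other seven dimensions add 0, 1, 2, or 5 to $I$. We need two triplets, and then $|A|$ is 25, 27, or 29.

* For $N=18$, we need $I\geq47$. But $k\leq4$, so $I\leq42$.

* For $N=24$, we need $I\geq83$. But $k\leq5$, so $I\leq80$.

* For $N=25$, we need $I\geq75$. If $V$ contains a $\mathbf{21}$, then $I\leq71$. Otherwise $k\leq4$ and $I\leq58$.

* For $N=32$, $\alpha$ is even, so $IA$ is even. Since $I\equiv A\pmod2$, both are even. Thus $g$ is 4 or 8, and $I$ is an even multiple of 49. If $V$ contains a $\mathbf{28}$, then $I=126$ or 127. If it contains a $\mathbf{21}$, then $I\leq70+11\cdot\frac32<98$. Otherwise $k\leq4$ and $I\leq74$.

* For $N=60$, we need $I\geq515$. The only multiplet with $k\geq9$ that fits is the $\mathbf{55}$, of index 495, and with it $I\leq496$. Otherwise $k\leq8$ and $I\leq440$.

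Every case is contradictory, and part (b) is proved.

What about $E_6$? Its basic invariants have degrees 2, 5, 6, 8, 9, and 12, so it has only one quintic invariant up to scale. We can take this to be $P(H)=\frac1{60}\mathrm{Tr}_{\mathbf{27}}H^5$, which the formulas below show to be nonzero. Whatever $R$ may be, (4) tells us that

$$P\big|_{y=0}=c\,a_1a_2a_3t^2\quad\text{with }c\neq0,\qquad\quad P(Y)\neq0. \tag{13}$$

We will use this to locate color, then weak isospin, and finally to identify $R$. The embedding will turn out to be the familiar one, as one would expect from the work of Fonseca and of Agrawal, Nee, and Reig.

Color and weak isospin commute with the nonzero generator $Y$. After conjugation, they therefore lie in a subalgebra obtained by deleting one node of the Dynkin diagram. The possibilities are

$$so(10),\qquad su(6),\qquad su(5)\oplus su(2),\qquad su(3)\oplus su(3)\oplus su(2).$$

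The $su(2)$ belonging to a root has centralizer $su(6)$, so the last three all lie in a conjugate of $su(6)\oplus su(2)$.

In the $so(10)$ case, $\mathbf{27}=\mathbf{16}\oplus\mathbf{10}\oplus\mathbf 1$, and (5) gives $P=\pm z_1\cdots z_5$. By (13), the vector has exactly six nonzero color weights, each proportional to one of the $a_i$. A real representation of $SU(3)$ with six nonzero weights is, apart from singlets, either $\mathbf 3\oplus\bar{\mathbf 3}$ or $\mathbf 8$. The weights of the $\mathbf 8$ point in the wrong directions. So color is the usual $su(3)\subset so(6)\subset so(10)$.

In the $su(6)\oplus su(2)$ case, $\mathbf{27}=(\mathbf 6,\mathbf 2)\oplus(\overline{\mathbf{15}},\mathbf 1)$. The weights are $h_i\pm\tau$ and $-h_i-h_j$ with $i<j$, and summing fifth powers gives

$$P=\tfrac15\,p_5(h)-\tfrac16\,p_2(h)p_3(h)+\tfrac13\,p_3(h)\,\tau^2. \tag{14}$$

Since $P$ vanishes on color generators, the $\mathbf 6$ must have $B=IA$ in the notation of (8). This excludes $\mathbf 3\oplus\mathbf 3$, with $(I,A,B)=(2,2,2)$, and the sextet, with $(I,A,B)=(5,7,31)$, as well as their conjugates. If the $\mathbf 6$ were $\mathbf 3\oplus\bar{\mathbf 3}$, weak isospin would act trivially on it by Schur's lemma. Then (14) would vanish identically at $y=0$, contrary to (13). So up to conjugation,

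$$\mathbf 6=\mathbf 3\oplus\mathbf 1\oplus\mathbf 1\oplus\mathbf 1. \tag{15}$$

In either case, color is an $su(3)$ generated by roots of $E_6$. All of these are conjugate, with centralizer $su(3)_L\oplus su(3)_R$. Under the three factors, $\mathbf{27}=(\mathbf 3,\bar{\mathbf 3},\mathbf 1)\oplus(\mathbf 1,\mathbf 3,\bar{\mathbf 3})\oplus(\bar{\mathbf 3},\mathbf 1,\mathbf 3)$. For a generator $(X,X_L,X_R)$, this gives

$$6P=\mathrm{tr}X^3\,(\mathrm{tr}X_L^2-\mathrm{tr}X_R^2)+\text{cyclic permutations}. \tag{16}$$

This vanishes on each single factor. Since $P(Y)\neq0$, hypercharge has nonzero components in both $su(3)_L$ and $su(3)_R$. Weak isospin commutes with these components, so it cannot act irreducibly on either triplet. Each triplet is thus $\mathbf 2\oplus\mathbf 1$ or three singlets. If the two were alike, (16) would vanish at $y=0$. Hence weak isospin acts as $\mathbf 2\oplus\mathbf 1$ in one factor and trivially in the other, which means that it is the $su(2)$ of a root.

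We may take that root to be the highest root. Its centralizer $su(6)$ then corresponds to the chain of five nodes in the Dynkin diagram, and color sits inside it as in (15). Let $\lambda_1,\dots,\lambda_5$ be the Dynkin labels of $R$ along the chain, and $\lambda_6$ the remaining label. The largest weak isospin $j$ in $R$ is given by

$$2j=\lambda_1+2\lambda_2+3\lambda_3+2\lambda_4+\lambda_5+2\lambda_6. \tag{17}$$

The states whose third component of isospin equals $j$ form the irreducible representation $R'$ of $su(6)$ with labels $(\lambda_1,\dots,\lambda_5)$. Complex conjugation in $E_6$ reverses the chain and fixes the sixth node. Since $R$ is complex, so is $R'$.

Suppose that $j\geq1$. All multiplets of isospin $j$ then belong to $R_0$, so $R'$ is self-conjugate under color. Let $l$ be the shifted highest weight of $R'$. The color generators in (15) have $p_3(h)\neq0$, so the cubic term of (6) forces $p_3(l)=0$. We can therefore apply (7) to $R'$, with $N=6$, $\alpha=41$, and $\beta=34$. The vanishing of the quintic color trace says that

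$$p_5(l)\,(41B-34IA)=0.$$

But $B=IA=\pm1$ by (15), so $p_5(l)=0$. Newton's identities now give $e_1(l)=e_3(l)=e_5(l)=0$. The polynomial $\prod_{i=1}^6(z-l_i)$ is then even, so the $l_i$ are symmetric about zero. This says that $R'$ is self-conjugate, a contradiction.

Therefore $j=\frac12$, and by (17), $R$ is the $\mathbf{27}$ or its conjugate. By (15), it has just one colored weak doublet, so $n=1$. This completes the proof of the theorem.

One consequence is a characterization of the two classic models. Suppose that an anomaly-free theory with a simple gauge group yields three generations, and that its fermions consist of $k$ copies of one irreducible representation $R$, plus any self-conjugate representation of the group. Then $R$ is anomaly-free. Its net number of quark doublets, $3/k$, is an integer, and $R$ yields that many generations. By the theorem, $k=3$. So *three $\mathbf{16}$'s of $SO(10)$ and three $\mathbf{27}$'s of $E_6$ are the only ways to build the observed chiral fermions from a single kind of multiplet of a simple group.*

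It is instructive to see how a reducible representation escapes. In the $SU(12)$ model of Agrawal, Nee, and Reig, a generation comes from $2\times\mathbf{66}\oplus\overline{\mathbf{78}}$. The quintic trace is $-36p_5+10p_2p_3$, which has the form (7) with $m=-1$ and with $(\alpha,\beta)$ replaced by $(3,1)$. Their embedding has $I=3$, $A=B=J=1$, and $M=0$, and both equations (9) hold with $n=1$. An irreducible representation of $SU(12)$ has no such freedom, since it must have $(\alpha,\beta)=(149,71)$.

The other hypotheses are needed as well. Without anomaly cancellation, there is Fonseca's $\mathbf{171}$. Without a simple group, there is the $(\mathbf{16},\mathbf 3)$ of $SO(10)\times SO(3)$. The definition (2) counts elementary fermions, so proposals in which new strong dynamics changes the spectrum are a separate subject.

I have not decided whether an anomaly-free irreducible representation of $SU(N)$ can yield nine or more generations. I know of no example, and part (b) leaves only finitely many candidate representations for each $n$. For the three generations that we observe, the answer is complete. If they descend from one multiplet of a simple group, something beyond an ordinary four-dimensional gauge theory must be involved, as it is in the higher-dimensional and heterotic constructions that Witten described.
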